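\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\lse}{lse}
\DeclareMathOperator{\sm}{softmax}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of Private Synthetic Graph Release\\
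with Nearly-Linear Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eli\'a\v{s} et al.\ recently showed that all cuts of a weighted $n$-vertex
graph can be released in polynomial time, under $(\eps,\delta)$-edge
differential privacy, with relative error $\gamma$, failure probability $\beta$
and additive error
$O\bigl(\frac{n}{\gamma\eps}\log^7\frac{n}{\delta\beta\gamma\eps}\bigr)$.
We give a short, self-contained proof of their theorem, which also lowers the
exponent from $7$ to $5.5$.

The algorithm is one loop of $\lceil\log_2 n\rceil$ rounds. A round solves one
concave program, draws Gaussian samples whose covariance is the solution, and
adds a softmax of the sampled edge scores to the output. The analysis shows that
this addition is half of the mass of a graph that would complete the output
accurately. There are no multiplicative-weights iterations, noisy tests or graph
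decompositions, and privacy follows from ordinary composition.
\end{abstract}

\section{Introduction}

The edges of a network often record private relationships, while its cuts carry
much of what an analyst wants to know. Differential privacy~\cite{DMNS06} makes
it possible to publish the latter while protecting the former. Two weighted
graphs on the public vertex set $V=[n]$ are \emph{adjacent} if their weight
vectors are within $\ell_1$ distance $1$. An algorithm $\mathcal A$ is
\emph{$(\eps,\delta)$-edge-DP} if
\[
 \Pr[\mathcal A(G)\in\mathcal O]\le e^\eps\Pr[\mathcal A(G')\in\mathcal O]+\delta
\]
for all adjacent $G,G'$ and all measurable sets $\mathcal O$. Write $w_G(S)$ for
the weight of the cut $(S,V\setminus S)$. The cut release problem asks for a
private algorithm whose output is a graph $\widetilde G$ with
\[
 |w_G(S)-w_{\widetilde G}(S)|\le\gamma\,w_G(S)+B
 \qquad\text{for all }S\subseteq V .
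\]

For $\gamma=0$ and constant $\eps$, the best worst-case additive error $B$ is
$n^{3/2}$ up to logarithmic factors~\cite{GRU12,EKKL20,LUZ24}. For constant
$\gamma>0$, Blocki, Blum, Datta, and Sheffet~\cite{BBDS12} observed that
$B=\widetilde O(n)$ is possible in exponential time. In polynomial time, Aamand
et al.~\cite{ACD25} reached $n^{5/4+o(1)}$, and Fan, Liu, Peng, Xu, and
Zou~\cite{FLP26} reached $n^{13/12+o(1)}$ for unweighted inputs. Both use
private expander decompositions.

Eli\'a\v{s}, Kamath, Kulkarni, Li, Liu, Mahabadi, Peng, Tarnawski, Xu, and
Zou~\cite{EKK26} obtained $B=\widetilde O(n)$ in polynomial time. Liu and
Meng~\cite{LM26} then sharpened the bound to $O(n\log n/(\gamma\eps))$ for
parameters that are at least inverse polynomial in $n$, and proved a matching
lower bound over a wide range of parameters. Both algorithms run private
multiplicative weights~\cite{HR10} with a semidefinite oracle. Much of the work
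in both goes into making the oracle's answers yield enough progress for their
privacy cost. The first paper aggregates many answers under a tailored
composition theorem, and the second decomposes the graph by degree.

We show that this search can be skipped. A single concave program describes an
accurate way to complete the current output, and half of the mass of that
completion can be published at once.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\gamma\le1/4$, $0<\eps\le1$ and $0<\delta,\beta<1/10$. Some
$(\eps,\delta)$-edge-DP algorithm maps each nonnegative weighted graph $G$ on
$n$ vertices to a nonnegative weighted graph $\widetilde G$ such that, with
probability at least $1-\beta$, all $S\subseteq V$ satisfy
\[
 |w_G(S)-w_{\widetilde G}(S)|\le\gamma\,w_G(S)
 +O\Bigl(\frac{n}{\gamma\eps}\,(\log n)^{9/2}\,
 \log\frac{n}{\delta\beta\gamma\eps}\Bigr).
\]
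Its worst-case running time is polynomial in $n$, $1/\gamma$, $1/\eps$,
$\log(1/\delta)$ and $\log(1/\beta)$.
\end{theorem}

This implies the main theorem of~\cite{EKK26} over its whole parameter range.
As in that paper, time is measured on a real RAM with square roots, logarithms,
exponentials, and exact Gaussian and Laplace sampling. Our contribution is the
simpler algorithm and proof; the optimal logarithmic factor remains that
of~\cite{LM26} (Table~\ref{tab:prior}). The only results we quote are the three
textbook lemmas in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering\small
\caption{Additive error for constant $\gamma,\eps$ and $\delta=\beta=n^{-10}$.}
\label{tab:prior}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Time & Additive error & Method\\
\midrule
\cite{BBDS12} & exponential & $\widetilde O(n)$ & exponential mechanism\\
\cite{ACD25} & polynomial & $n^{5/4+o(1)}$ & expander decomposition\\
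\cite{FLP26} & polynomial & $n^{13/12+o(1)}$ & expander decomposition (unweighted input)\\
\cite{EKK26} & polynomial & $O(n\log^7n)$ & multiplicative weights, aggregated witnesses\\
\cite{LM26} & polynomial & $O(n\log n)$ & multiplicative weights, degree layers\\
Theorem~\ref{thm:main} & polynomial & $O(n\log^{5.5}n)$ & $\lceil\log_2n\rceil$ concave programs\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\subsubsection{The Algorithm}
We grow a public graph $y$, starting from zero. We never test whether $y$ is
accurate. Instead we maintain that $y$ has a \emph{completion}: a nonnegative
graph $z$ of publicly known mass $M$ such that $y+z$ approximates all cuts of
the input $w$. Initially $w$ itself, padded with a loop, is a completion. Each
round halves $M$, so after $\lceil\log_2n\rceil$ rounds the completion is light
enough to ignore.

A round passes to a completion of high entropy. By duality, it has the Gibbs form
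\[
 h_e\ \propto\ \exp\bigl(R\,(q_e(X)-q_e(Y))\bigr),
\]
where $q(X)$ and $q(Y)$ are fractional cuts given by positive semidefinite
matrices, and $R$ is an inverse temperature. A log-determinant term makes $X$
and $Y$ stable, so samples from $\cN(0,X)$ and $\cN(0,Y)$ can be published. They
determine every $q_e(X)$ and $q_e(Y)$ up to a factor $1\pm\rho$, and hence give
a lower bound on every exponent. We add to $y$ the Gibbs distribution of these
lower bounds, scaled to mass $M/2$. If this addition is at most $h$ on every
edge, the rest of $h$ is the next completion.

\subsubsection{The Analysis: Main Challenge}
The exponent of $e$ is known only up to about $\rho R\,(q_e(X)+q_e(Y))$, and $R$
can be nearly as large as $n$. The number of samples, and with it the privacy
cost, grows as $1/\rho^2$. So we cannot afford to make all these errors small.

It is enough to make their \emph{average under $h$} small. Jensen's inequality
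then shows that lowering the exponents loses at most a factor $2$ in the
normalizing constant, and this is exactly what keeps the addition below $h$.

To bound the average, we raise the relative error tolerance by
$\gamma/\lceil\log_2 n\rceil$ in each round. The old completion then meets the
new constraints with slack proportional to the size of the cut, and slack in a
constraint bounds its dual variable. As a result, the $h$-average of
$R\,(q_e(X)+q_e(Y))$ is $O(\gamma^{-1}\log^3n)$, however large $R$ is
(Lemma~\ref{lem:gibbs}). Thus $\widetilde O(\gamma^{-2})$ samples suffice. Their
privacy requires regularization of strength $\widetilde O(1/(\gamma\eps))$, and
the additive error is $\widetilde O(n)$ times this strength.

\subsubsection{Comparison to Prior Work}
Several ingredients are known. Private Gaussian sketches of a graph go back
to~\cite{BBDS12}. Sampling from the optimizer of a log-det-regularized cut
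relaxation is due to Eli\'a\v{s}, Kapralov, Kulkarni, and Lee~\cite{EKKL20}, and
the two-sided relative-error objective comes from~\cite{FLP26,EKK26}.
Lemma~\ref{lem:stable} is a variant of the stability lemmas in these three
papers, proved here directly for approximate optimizers. We compose the samples
by the moment method~\cite{ACG16,Mir17}, as Liu and Meng~\cite{LM26} do. The
shifted Laplace preprocessing is adapted from~\cite{EKK26}. Shrinking the
unreleased mass geometrically is the outer scheme of PREM~\cite{PREM25} and
of~\cite{EKK26}. Entropy smoothing is classical~\cite{Nes05}. Micali, Lezane,
and Betken~\cite{MLB24} use it for query release with additive error, by
privately solving the dual and outputting the associated Gibbs distribution.

What is new, to our knowledge, is the argument of Section~\ref{sec:utility}: the
completion invariant, the bound on the average exponent, and the release of a
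pointwise lower bound on a Gibbs distribution. It replaces the following parts
of~\cite{EKK26}: the multiplicative-weights loop and its potential, the private
mass estimates, the noisy validation of witnesses and the anti-concentration
bound behind it, witness aggregation, and success-charged composition. It also
needs none of the private peeling, confidence sets, degree-sensitive oracle
bounds, validated trials or final private selection of~\cite{LM26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:alg} states the
algorithm. Section~\ref{sec:privacy} proves privacy. Section~\ref{sec:utility}
proves accuracy and then Theorem~\ref{thm:main}, including the running time.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and inequalities between vectors
are coordinatewise.

\paragraph{Fractional cuts.}
Let $E$ consist of the $\binom n2$ vertex pairs and one extra element, the
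\emph{loop}, so that $|E|\le n^2$. A graph is a vector $y\in\R^E_{\ge0}$, its
\emph{mass} is $\norm y_1$, and $y(S)$ is the weight of the cut defined by $S$.
The loop crosses no cut. It has weight zero in the input and is dropped from the
output.

Let $b_e=\mathbf e_u-\mathbf e_v\in\R^n$ for a pair $e=\{u,v\}$, and let $b_e=0$
for the loop. As in the Max-Cut relaxation~\cite{GW95}, put
\[
 \cX=\{X\in\R^{n\times n}:X\succeq0,\ \diag X=\mathbf 1\},
 \qquad q_e(X)=\tfrac14\,b_e^\top Xb_e .
\]
The map $q$ is linear, and $q(X)\in[0,1]^E$ for $X\in\cX$. If
$\sigma\in\{\pm1\}^n$ is the sign vector of $S$, then $\sigma\sigma^\top\in\cX$
and $\ip y{q(\sigma\sigma^\top)}=y(S)$. The all-ones matrix $J\in\cX$ has
$q(J)=0$.

\paragraph{Softmax and relative distance.}
For $x\in\R^E$ let $\lse(x)=\log\sum_e\exp(x_e)$. This function is convex, and
its gradient is the probability vector $\sm(x)$ with entries
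$\exp(x_e-\lse(x))$.

For positive definite matrices $A,A'$ let
$\Delta(A,A')=\norm{A'^{-1/2}AA'^{-1/2}-I}_F$. If $1+x_1,1+x_2,\dots$ are the
eigenvalues of $A'^{-1}A$ and $\Delta=\Delta(A,A')$, then
\begin{equation}\label{eq:delta}
 \Delta^2=\sum_ix_i^2
 \qquad\text{and}\qquad
 (1-\Delta)A'\preceq A\preceq(1+\Delta)A'.
\end{equation}

\paragraph{Standard tools.}
The Laplace distribution $\Lap(b)$ has density $e^{-|x|/b}/(2b)$, so a sample
exceeds $x\ge0$ in absolute value with probability $e^{-x/b}$.

\begin{lemma}[Basic privacy facts~\cite{DMNS06,DR14}]\label{lem:dp}
Adding independent $\Lap(1/\eps_0)$ noise to each edge weight is
$(\eps_0,0)$-DP. Post-processing preserves privacy. Under adaptive composition,
the $\eps$ parameters add and the $\delta$ parameters add.
\end{lemma}

\begin{lemma}[Chi-squared tails; see {\cite[Lemma~1]{LM00}}]\label{lem:chi}
If $Q$ is the average of the squares of $k$ independent standard Gaussians, then
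$\Pr[|Q-1|>x]\le2e^{-kx^2/8}$ for $0<x<1$.
\end{lemma}

\begin{lemma}[Ellipsoid method; see {\cite[Section~2.2]{Bub15}}]\label{lem:ell}
Let $K\subset\R^m$ be a compact convex set that contains a ball of radius $r_0$
and lies in a given ball of radius $r_1$. Let $F$ be concave and differentiable
on $K$, with values in an interval of length $D$, and let $0<\nu<D$. A
deterministic algorithm finds $x\in K$ with $F(x)\ge\max_KF-\nu$ in
$O\bigl(m^2\log\frac{2Dr_1}{\nu r_0}\bigr)$ iterations. Each iteration uses one
separation query for $K$, at most one evaluation of $F$ and $\nabla F$, and
$\mathrm{poly}(m)$ further operations.
\end{lemma}

\section{The Algorithm}\label{sec:alg}

The main procedure (Section~\ref{sec:main}) handles edge weights in $[0,U]$, and
a preprocessing step (Section~\ref{sec:pre}) reduces the general case to this
one. The parameters are
\[
 L=\log\frac n{\delta\beta\gamma\eps},\quad
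 T=\lceil\log_2n\rceil,\quad
 U=\frac{8L}\eps,\quad
 \rho=\frac\gamma{72T^3},\quad
 k=\Bigl\lceil\frac{216L}{\rho^2}\Bigr\rceil,\quad
 \lambda=\frac{72\sqrt{kTL}}\eps .
\]
Note that $L\ge1$, $\lambda\ge72/\rho\ge72$ and $\log|E|\le2T$. The remaining
mass, the error tolerance and the inverse temperature follow the fixed schedules
\[
 M_t=\frac{n^2U}{2^t},\qquad
 \alpha_t=\frac{\gamma t}T,\qquad
 R_t=\frac{2TM_{t-1}}{\lambda n}.
\]

\subsection{HalvingRelease: The Main Procedure}\label{sec:main}

Fix an input $w$ with weights in $[0,U]$. We need one fractional cut for
underestimates and one for overestimates, and we store both in a block-diagonal
matrix. Let $\cW=\{X\oplus Y:X,Y\in\cX\}$, and for $W=X\oplus Y$ put
\[
 d(W)=q(X)-q(Y),\qquad s(W)=q(X)+q(Y).
\]
The error of a graph $y$ at tolerance $\alpha$ is
\[
 \err_\alpha(y)=\max_{W\in\cW}\viol_\alpha(y;W),
 \qquad\text{where}\quad
 \viol_\alpha(y;W)=\ip{w-y}{d(W)}-\alpha\ip w{s(W)} .
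\]
Taking $W=X\oplus J$ and $W=J\oplus X$ gives
\begin{equation}\label{eq:cuts}
 |\ip{w-y}{q(X)}|\le\alpha\ip w{q(X)}+\err_\alpha(y)
 \qquad\text{for all }X\in\cX .
\end{equation}
In particular $\err_\alpha(y)\ge0$, by the case $X=J$.

Given the current output $y_{t-1}$, round $t$ uses the objective
\begin{equation}\label{eq:F}
 F_t(W)=\underbrace{\viol_{\alpha_t}(y_{t-1};W)
 -\frac{M_{t-1}}{R_t}\lse\bigl(R_t\,d(W)\bigr)}_{f_t(W)}
 +\lambda\log\det W .
\end{equation}
The function $f_t$ is concave and continuous on the compact convex set $\cW$.
The last term is strictly concave on positive definite matrices and tends to
$-\infty$ at singular ones. So $F_t$ has a unique maximizer $W_t$ over $\cW$,
and $W_t\succ0$. A \emph{near-maximizer} is a positive definite $W\in\cW$ with
$F_t(W)\ge F_t(W_t)-1/\lambda$. The proof of Theorem~\ref{thm:main} shows how to
find one deterministically in polynomial time.

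\begin{algorithm}[ht]
\caption{$\mathsf{HalvingRelease}(w)$, for edge weights in $[0,U]$}
\label{alg:main}
\begin{algorithmic}[1]
\State $y_0\gets0$.
\For{$t=1,\dots,T$}
 \State Compute a near-maximizer $\widetilde W_t$ of $F_t$.\label{line:solve}
 \State Draw $(g_1,g_1'),\dots,(g_k,g_k')\in\R^n\times\R^n$ independently from
 $\cN(0,\widetilde W_t)$.
 \State For $e\in E$, set
 $\hat q_e\gets\frac1{4k}\sum_j\ip{b_e}{g_j}^2$ and
 $\hat q'_e\gets\frac1{4k}\sum_j\ip{b_e}{g_j'}^2$.
 \State $\hat d_t\gets\hat q/(1+\rho)-\hat q'/(1-\rho)$.
 \State $y_t\gets y_{t-1}+M_t\cdot\sm(R_t\hat d_t)$.
\EndFor
\State \Return $y_T$.
\end{algorithmic}
\end{algorithm}

In every execution, $y_t\ge0$ and $\norm{y_t}_1=M_0-M_t$.

\subsection{Preprocessing: Bounding Edge Weights}\label{sec:pre}

Let $w_G$ be an arbitrary nonnegative input. For each pair $e$, draw
$\xi_e\sim\Lap(2/\eps)$ independently and set
\[
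 v_e=\max\{0,\ w_{G,e}+\xi_e-U/2\},\qquad
 w_e=\min\bigl\{U,\ \max\{0,\ w_{G,e}-v_e\}\bigr\}.
\]
The full algorithm outputs $w_{\widetilde G}=v+\mathsf{HalvingRelease}(w)$.

\begin{lemma}\label{lem:pre}
Releasing $v$ is $(\eps/2,0)$-DP. For each fixed $v$, adjacent inputs $w_G$ give
adjacent vectors $w$. With probability at least $1-\beta/2$, we have $v+w=w_G$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:dp}. The second holds because $w_e$
is a $1$-Lipschitz function of $w_{G,e}$. For the third,
$\Pr[|\xi_e|>U/2]=e^{-2L}\le\beta/n^2$, and there are at most $n^2/2$ pairs. If
all $|\xi_e|\le U/2$, then $w_{G,e}-U\le v_e\le w_{G,e}$ for every $e$, so no
truncation occurs in the definition of $w$.
\end{proof}

\section{Privacy Analysis}\label{sec:privacy}

Algorithm~\ref{alg:main} reads its input only to choose the covariances
$\widetilde W_t$. We show that they change little between adjacent inputs, and
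then bound one moment of the likelihood ratio of all the samples.

\subsection{Stability of Near-Maximizers}

\begin{lemma}\label{lem:stable}
Fix $t$ and $y_{t-1}$. Let $F,F'$ be the objectives~\eqref{eq:F} for inputs
$w,w'$ with $\norm{w-w'}_1\le1$, possibly equal. If $W$ and $W'$ are
near-maximizers of $F$ and $F'$ respectively, then $\Delta(W,W')\le18/\lambda$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(W,W')$ and $\overline W=(W+W')/2$, and let $1+x_i$ be the
eigenvalues of $W'^{-1}W$. Consider the concavity gap
\[
 \Gamma=2\log\det\overline W-\log\det W-\log\det W'
 =\sum_i\log\Bigl(1+\frac{x_i^2}{4(1+x_i)}\Bigr)
 \ge\log\Bigl(1+\frac{\Delta^2}{4(1+\Delta)}\Bigr).
\]
The inequality uses $\prod_i(1+a_i)\ge1+\sum_ia_i$ for $a_i\ge0$,
and~\eqref{eq:delta}.

Since $f_t$ is concave and $W$ is a near-maximizer,
\[
 F(W)+F(W')+\lambda\Gamma\le2F(\overline W)\le2F(W)+2/\lambda .
\]
So $\lambda\Gamma\le F(W)-F(W')+2/\lambda$, and symmetrically
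$\lambda\Gamma\le F'(W')-F'(W)+2/\lambda$. Write $W=X\oplus Y$ and
$W'=X'\oplus Y'$, and average these two inequalities. All terms that do not
involve the input cancel, leaving
\[
 \lambda\Gamma\le\tfrac12\bigl\langle w-w',\
 (1-\alpha_t)\,q(X-X')-(1+\alpha_t)\,q(Y-Y')\bigr\rangle+\frac2\lambda
 \le\min\{\Delta,1\}+\frac2\lambda .
\]
The last step holds because each entry of $q(X-X')$ and $q(Y-Y')$ has absolute
value at most $\min\{\Delta,1\}$, by~\eqref{eq:delta} and
$q(\cX)\subseteq[0,1]^E$.

In particular $0\le\Gamma\le1$, so $e^\Gamma-1\le2\Gamma$. The two bounds on
$\Gamma$ now give
\[
 \frac{\Delta^2}{4(1+\Delta)}\le\frac2\lambda\Bigl(\min\{\Delta,1\}+\frac2\lambda\Bigr).
\]
The right side is at most $4/\lambda<1/8$, which forces $\Delta<1$. Then
$(\lambda\Delta)^2\le16\lambda\Delta+32$, and hence $\lambda\Delta\le18$.
\end{proof}

\subsection{Privacy via a Moment Bound}

\begin{lemma}\label{lem:privacy}
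Algorithm~\ref{alg:main} is $(\eps/2,\delta)$-DP.
\end{lemma}

\begin{proof}
The output is a fixed function of the $kT$ Gaussian samples, so it suffices to
show that the sequence of samples is private. Let $P$ and $P'$ be its densities
under two adjacent inputs. Put $a=4L/\eps\ge1$. Our parameters give
$18a/\lambda=\sqrt{L/(kT)}\le1/2$.

Consider one sample of round $t$, and fix all earlier samples. They determine
$y_{t-1}$. By Lemma~\ref{lem:stable}, the two conditional laws are $\cN(0,W)$
and $\cN(0,W')$ with $\Delta(W,W')\le18/\lambda$. Let $1+x_i$ be the eigenvalues
of $W'^{-1}W$, so that $|x_i|\le|ax_i|\le1/2$. An invertible linear change of
variables turns $W$ into $I$ and $W'$ into $\diag(1/(1+x_i))$. The ratio of the
two densities at $\zeta$ is then
$\prod_i(1+x_i)^{-1/2}\exp(x_i\zeta_i^2/2)$. Its $a$-th moment for
$\zeta\sim\cN(0,I)$ is
\[
 \prod_i(1+x_i)^{-a/2}(1-ax_i)^{-1/2}
 \le\exp\Bigl(\frac{a+a^2}2\sum_ix_i^2\Bigr)
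 \le\exp\Bigl(\frac L{kT}\Bigr),
\]
where we used $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$.

This bound holds for every history. Integrating out the samples from last to
first gives $\mathbb E_P[(P/P')^a]\le e^L$. By Markov's inequality,
\[
 \Pr_P\bigl[P/P'>e^{\eps/2}\bigr]\le e^{L-a\eps/2}=e^{-L}\le\delta .
\]
Hence $P(\mathcal O)\le e^{\eps/2}P'(\mathcal O)+\delta$ for every event
$\mathcal O$.
\end{proof}

\section{Utility Analysis}\label{sec:utility}

We prove by induction that every $y_t$ has a completion in the following sense.
Completions appear only in the analysis.

\begin{definition}
A \emph{completion} of $y_t$ is a vector $z\in\R^E_{\ge0}$ with
$\norm z_1=M_t$ and $\err_{\alpha_t}(y_t+z)\le3\lambda nt$.
\end{definition}

\subsection{Completions in Gibbs Form}

The next lemma is the heart of the proof. It trades an arbitrary completion for
a scaled Gibbs distribution whose exponents are small on average.

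\begin{lemma}\label{lem:gibbs}
Let $1\le t\le T$, and suppose that $y_{t-1}$ has a completion. Put $d=d(W_t)$,
$s=s(W_t)$ and $p=\sm(R_td)$. Then
\[
 \err_{\alpha_t}(y_{t-1}+M_{t-1}\,p)\le3\lambda nt
 \qquad\text{and}\qquad
 R_t\ip ps\le\frac{12T^3}\gamma .
\]
\end{lemma}

\begin{proof}
Write $y=y_{t-1}$, $M=M_{t-1}$, $R=R_t$ and $h=Mp$, and let $z$ be a completion
of $y$.

Fix $W\in\cW$. The derivative of $F_t$ at its maximizer $W_t$ in the direction
$W-W_t$ is at most zero. Since $\nabla\lse=\sm$, this says
\[
 \viol_{\alpha_t}(y+h;W)-\viol_{\alpha_t}(y+h;W_t)
 +\lambda\bigl(\tr(W_t^{-1}W)-2n\bigr)\le0 .
\]
The trace is nonnegative, so maximizing over $W$ gives
\begin{equation}\label{eq:first}
 \err_{\alpha_t}(y+h)\le\viol_{\alpha_t}(y+h;W_t)+2\lambda n .
\end{equation}

Next we compare $h$ with $z$. The entropy of $p$ is at most $\log|E|\le2T$, so
\[
 R\ip pd=\lse(Rd)+\sum_ep_e\log p_e\ge R\max_ed_e-2T .
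\]
Also $\ip zd\le M\max_ed_e$. Hence $\ip{z-h}d\le2TM/R=\lambda n$, and
\begin{align*}
 \viol_{\alpha_t}(y+h;W_t)
 &=\viol_{\alpha_{t-1}}(y+z;W_t)+\ip{z-h}d-\frac\gamma T\ip ws\\
 &\le3\lambda n(t-1)+\lambda n-\frac\gamma T\ip ws .
\end{align*}
Together with~\eqref{eq:first}, this yields
\begin{equation}\label{eq:key}
 \err_{\alpha_t}(y+h)+\frac\gamma T\ip ws\le3\lambda nt .
\end{equation}
Both terms on the left are nonnegative, so the first claim follows.

For the second claim, apply~\eqref{eq:cuts} to $y+h$ and each of the two blocks
of $W_t$, and then use~\eqref{eq:key}:
\[
 \ip hs\le\ip{y+h}s\le(1+\alpha_t)\ip ws+2\err_{\alpha_t}(y+h)
 \le\frac{2T}\gamma\cdot3\lambda nT .
\]
Multiplying by $R/M=2T/(\lambda n)$ finishes the proof.
\end{proof}

\subsection{Halving the Remaining Mass}

We first check that $\hat d_t$ is a close lower bound on $d(W_t)$.

\begin{lemma}\label{lem:estimates}
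With probability at least $1-\beta/2$, every round $t$ satisfies
\begin{equation}\label{eq:est}
 d(W_t)-3\rho\,s(W_t)\le\hat d_t\le d(W_t).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the rounds before $t$, and write $W_t=X\oplus Y$ and
$\widetilde W_t=\widetilde X\oplus\widetilde Y$. For a pair $e$, the variable
$\ip{b_e}{g_j}$ is a centered Gaussian of variance $4q_e(\widetilde X)$. By
Lemma~\ref{lem:chi}, $\hat q_e$ is within a factor $1\pm\rho/3$ of
$q_e(\widetilde X)$, except with probability
$2e^{-k\rho^2/72}\le2e^{-3L}\le2\beta^3/n^3$. The same holds for $\hat q'_e$ and
$q_e(\widetilde Y)$, and on the loop all these quantities vanish. There are at
most $n^2T\le n^3$ estimates over all rounds, so all are accurate except with
probability $2\beta^3\le\beta/2$.

Lemma~\ref{lem:stable} with $w'=w$ gives
$\Delta(\widetilde W_t,W_t)\le18/\lambda\le\rho/3$. By~\eqref{eq:delta},
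$q(\widetilde X)$ and $q(\widetilde Y)$ are within a factor $1\pm\rho/3$ of
$q(X)$ and $q(Y)$. Therefore $\hat q$ and $\hat q'$ are within a factor
$1\pm\rho$ of $q(X)$ and $q(Y)$. Since $\rho\le1/3$,
\[
 (1-2\rho)\,q(X)\le\frac{\hat q}{1+\rho}\le q(X),
 \qquad
 q(Y)\le\frac{\hat q'}{1-\rho}\le(1+3\rho)\,q(Y).
\]
Subtracting gives~\eqref{eq:est}.
\end{proof}

\begin{lemma}\label{lem:utility}
If~\eqref{eq:est} holds in every round, then all $S\subseteq V$ satisfy
\[
 |w(S)-y_T(S)|\le\gamma\,w(S)+3\lambda nT+nU .
\]
\end{lemma}

\begin{proof}
We show that each $y_t$ has a completion. For $y_0=0$, take $w$ and put weight
$M_0-\norm w_1\ge0$ on the loop. This graph has mass $M_0$ and error zero.

Suppose that $y_{t-1}$ has a completion, and let $d,s,p$ be as in
Lemma~\ref{lem:gibbs}. Write $R=R_t$, $\hat d=\hat d_t$ and
$\hat p=\sm(R\hat d)$. By~\eqref{eq:est}, Jensen's inequality,
Lemma~\ref{lem:gibbs} and the choice of $\rho$,
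\[
 \frac{\sum_e\exp(R\hat d_e)}{\sum_e\exp(Rd_e)}
 \ge\sum_ep_e\exp(-3\rho Rs_e)
 \ge\exp\bigl(-3\rho R\ip ps\bigr)\ge e^{-1/2}\ge\frac12 .
\]
Since also $\hat d\le d$, we get $\hat p\le2p$. Thus
$z=M_{t-1}p-M_t\hat p=M_t(2p-\hat p)$ is nonnegative and has mass $M_t$.
Moreover $y_t+z=y_{t-1}+M_{t-1}p$. By the first claim of Lemma~\ref{lem:gibbs},
$z$ is a completion of $y_t$.

Finally, let $z$ be a completion of $y_T$. Since $\alpha_T=\gamma$,
inequality~\eqref{eq:cuts} gives
$|w(S)-y_T(S)-z(S)|\le\gamma\,w(S)+3\lambda nT$. The lemma follows because
$0\le z(S)\le M_T\le nU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output $w_{\widetilde G}=v+y_T$ is nonnegative. It is $(\eps,\delta)$-DP by
Lemmas~\ref{lem:pre} and~\ref{lem:privacy} and adaptive composition.

\emph{Accuracy.} With probability at least $1-\beta$, the events of
Lemmas~\ref{lem:pre} and~\ref{lem:estimates} both hold. Then
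$w_G-w_{\widetilde G}=w-y_T$ and $w\le w_G$, so Lemma~\ref{lem:utility} gives
\[
 |w_G(S)-w_{\widetilde G}(S)|\le\gamma\,w_G(S)+3\lambda nT+nU
 \qquad\text{for all }S\subseteq V .
\]
We have $k=O(LT^6/\gamma^2)$, and hence $\lambda=O(LT^{7/2}/(\gamma\eps))$. The
additive error is therefore $O(nLT^{9/2}/(\gamma\eps))$, as claimed.

\emph{Running time.} The samples are drawn using a Cholesky factorization, so
only line~\ref{line:solve} needs an argument. In every execution, $\norm w_1$,
$\norm{y_{t-1}}_1$ and $M_{t-1}$ are at most $M_0$. On $\cW$ we have
$\norm{d(W)}_\infty\le1$ and $0\le s(W)\le2$, and $\lse$ is $1$-Lipschitz in the
maximum norm. Hence $f_t$ varies by at most $7M_0$ on $\cW$. Also
$\log\det W\le0=\log\det I$ on $\cW$, by the AM--GM inequality. So
$F_t(I)\ge F_t(W_t)-7M_0$.

Let $\kappa=1/(14\lambda M_0)\le1/4$ and $K=\{W\in\cW:W\succeq\kappa I\}$. The
matrix $(1-\kappa)W_t+\kappa I$ lies in $K$, and by concavity its value is at
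least $F_t(W_t)-1/(2\lambda)$. It thus suffices to maximize $F_t$ over $K$ to
within $\nu=1/(2\lambda)$.

Use as coordinates the $m=n(n-1)$ entries above the diagonals of the two blocks.
Then $K$ contains the ball of radius $1/2$ around $I$ and lies in the ball of
radius $n$ around $I$. On $K$, the function $F_t$ varies by at most
$7M_0+2\lambda n\log(1/\kappa)$. Its value and gradient require a softmax, a
determinant and a matrix inverse. Symmetric Gaussian elimination either confirms
$W\succeq\kappa I$ or finds $x$ with $x^\top(W-\kappa I)x<0$, which gives a
separating hyperplane. By Lemma~\ref{lem:ell}, a near-maximizer is found
deterministically in $O(n^4L)$ iterations of $\mathrm{poly}(n)$ operations each.
\end{proof}

\section{AI Disclosure}
The proof and the text were produced by an AI system (Claude). They have not
been refereed or formally verified.

\end{document}
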